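\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CK}{\mathcal{K}_J}
\newcommand{\vr}{\bar v}
\newcommand{\wb}{\bar w}
\newcommand{\fm}{\mathfrak m}
\newcommand{\indic}{\mathbf 1}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Ton}{T_{\mathrm{on}}}
\newcommand{\Toff}{T_{\mathrm{off}}}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Population bursting in a mean-field limit of adaptive neurons]{Population bursting in the mean-field limit of interacting adaptive exponential integrate-and-fire neurons}
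\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ excitatory adaptive exponential integrate-and-fire neurons with random spiking, and the McKean-Vlasov equation proposed as their limit by Aymard, Campillo and Veltz. We prove that the network converges to this equation at rate $N^{-1/2}$, for every connection strength $J$ and every delay. Our main result describes the limit for all time when $J$ is large and the delay is zero or very small. The dynamics is governed by a sharp threshold on the spike-triggered adaptation $\wb$. If $\wb<1$, the firing rate settles near a plateau. If $\wb>1$, the population alternates forever between bursts and silences, and the equation has a periodic solution. We compute the height, shape, duration and period of the bursts, with errors that vanish as $J\to\infty$. Neither slow adaptation nor a moment closure is assumed.
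\end{abstract}

\maketitle

\section{Introduction}

We want to know what a large network of adaptive spiking neurons does when its excitatory connections are strong. The network we study was introduced by Aymard, Campillo and Veltz \cite{ACV}. They derived its mean-field limit formally and observed synchronized oscillations in simulations at high connectivity. For the adaptive exponential neuron, we justify the limit and prove that oscillations occur at strong coupling when the adaptation exceeds an explicit threshold.

\subsection{Description of the model}

The state of a neuron is $X=(V,W)$, its membrane potential and its adaptation variable. It spikes at rate $\lambda(V)$. A spike sends $V$ to $\vr$ and adds $\wb$ to $W$. Given a non-decreasing cumulated input $K$, the neuron solves
\begin{equation}\label{eq:SDE}\tag{I-SDE}
\begin{aligned}
\rmd V_t&=\big(F(V_t)-W_t+I\big)\rmd t+\rmd K(t)+(\vr-V_{t-})\,\rmd Z_t,\\
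\rmd W_t&=(bV_t-W_t)\,\rmd t+\wb\,\rmd Z_t,\qquad\qquad
\rmd Z_t=\int_{\R_+}\indic_{\{z\le\lambda(V_{t-})\}}\mathbf N(\rmd t,\rmd z).
\end{aligned}
\end{equation}
Here $\mathbf N$ is a Poisson measure with intensity $\rmd t\,\rmd z$, independent of $X_0$, and $Z$ counts the spikes, with $Z_0=0$.

The network consists of $N$ such neurons $X^{i,N}$, with independent Poisson measures $\mathbf N^i$ and independent initial states of law $\mu_0$. Every spike raises the other potentials by $J/N$ after a delay $D\ge0$:
\[
K^{i,N}(t)=\frac JN\sum_{j\ne i}\big(Z^{j,N}_{t-D}-Z^{j,N}_{-D}\big).
\]
As in \cite{V}, the states are frozen during $[-D,0]$, where neuron $j$ emits spikes at rate $\lambda(V^j_0)$. The expected limit as $N\to\infty$ is \eqref{eq:SDE} with the self-consistent input
\begin{equation}\label{eq:MKV}\tag{MKV}
K(t)=J\int_{-D}^{t-D}r(u)\,\rmd u,\qquad r(t)=\E\lambda(V_t)\ \text{ for }t\ge0,\qquad r=\eta\ \text{ on }[-D,0).
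\end{equation}
The network corresponds to the constant history $\eta=\mu_0(\lambda)$. Allowing other histories lets us restart the equation at any time.

\subsection{Biological and modeling background}

The adaptive exponential (AdEx) neuron \cite{BG} combines an exponential spike onset with a negative feedback that builds up at each spike. In excitatory networks, this feedback is a standard explanation of population bursts: the activity feeds itself, adaptation accumulates and stops it, and the network recovers in silence. Analyses of this scenario replace the network by a low-dimensional system. They either treat adaptation as slow \cite{GMD,NBB} or close the hierarchy of moments \cite{NC,CC}.

Rigorous results on oscillations in mean-field neuron models concern other mechanisms. They include a Hopf bifurcation for scalar neurons \cite{CTV21}, explicit periodic solutions of the time elapsed model \cite{PPS}, cycles of FitzHugh-Nagumo populations \cite{LP}, and repeated blowups in a diffusive model \cite{ST}. Mean-field limits for scalar neurons with random spiking were proved in \cite{DGLP,FL}, and their long time behavior was studied in \cite{CTV20}. For age-structured neurons with spike-triggered adaptation, the mean-field limit \cite{Sch} and relaxation at weak coupling \cite{FS} are known. Bursts at strong coupling have been simulated in that model, see the review \cite{CR}, but we know of no proof that they occur.

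The closest work is that of Veltz \cite{V}. For general $F$ and $\lambda$, he proves that \eqref{eq:MKV} is well posed when $D>0$ and that the isolated neuron is ergodic. He also finds a stationary solution when $J$ is small and the deterministic flow has no equilibrium. The limit $N\to\infty$ remains heuristic there, and the case of large $J$ is left open.

\subsection{Goal of the paper}

The following formal computation guides the proof. Between two of its own spikes, a neuron receives about one spike from every other neuron. Its potential thus gains $J$, and it loses $W/r$ to adaptation. It spikes when $e^V$ becomes comparable with the current $Jr$. This gives
\[
r=\rho_J\,e^{-y},\qquad y=W/r,\qquad \rho_J\asymp e^J/J .
\]
Hence $W=\rho_J\,ye^{-y}$, which is largest at $y=1$. Meanwhile, $\dot W\approx\wb r-W$ drives $y$ towards $\wb$. When $\wb>1$, the population reaches the fold $y=1$ and the activity has to collapse.

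To prove this, we must follow a singular nonlinear transport equation through about $e^J/J$ spikes per neuron, across the fold, and through the next ignition. The central step is proposition~\ref{prop:front}. It computes the firing rate from the last two spikes per neuron only, so errors do not accumulate. Two pathwise inequalities then show that the adaptation variables stay close to each other.

Several ingredients are borrowed. The decomposition according to the last spike is classical \cite{Ger,CTV20}. The cumulated activity serves as a clock in \cite{TW,DPSZ}. Coupling through common Poisson measures follows \cite{Szn,FL}. The argument of lemma~\ref{lem:collapse} comes from the oscillation theory of delay equations \cite{GL}.

\subsection{Plan of the paper}

Section~\ref{sec:not} fixes the setting and section~\ref{sec:main} contains the theorems. Sections~\ref{sec:flow} and~\ref{sec:lin} deal with one neuron under a given input. Section~\ref{sec:nl} proves the mean-field limit and the existence of stationary solutions. Section~\ref{sec:burst} follows one burst. Section~\ref{sec:silent} follows the silent phase and closes the cycle. Section~\ref{sec:app} translates the threshold into physical units.

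\section{Notations and assumptions}\label{sec:not}

The following assumption holds throughout.

\begin{assumption}\label{as}
$F(v)=e^v-av$ and $\lambda(v)=ce^v$, with $b>0$, $a>1+2\sqrt b$ and $c\ge2$. Moreover $J>0$, $\wb>0$ and $I,\vr\in\R$.
\end{assumption}

For $b=1$, this is the AdEx model of \cite[section 9]{V}, with the same ranges of $a$ and $c$.

\subsection{Deterministic part}

When $K$ has a density $\kappa\ge0$, the motion between spikes is
\begin{equation}\label{eq:ode}
\dot v=e^v+\kappa+g,\qquad \dot w=bv-w,\qquad\text{where } g:=I-av-w .
\end{equation}
Let $0<k_-<k_+$ be the roots of $k^2-(a-1)k+b$, and put
\[
\alpha:=1+k_-,\quad \gamma:=k_+-k_-,\quad p:=w+k_-v,\quad q:=w+k_+v,\quad \tilde p:=w+k_-\min(v,\vr).
\]
The coordinates $p,q$ diagonalize the linear part of \eqref{eq:ode}:
\begin{equation}\label{eq:pq}
\dot p=-\alpha p+k_-(e^v+I+\kappa),\qquad \dot q=-(\alpha+\gamma)q+k_+(e^v+I+\kappa),\qquad g=I-(\alpha+\gamma)v-p .
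\end{equation}
We fix $M\ge\max(|I|,|\vr|)$ and work in the wedge
\[
\CP:=\{w\ge-bM,\ q\ge-(b+k_+)M\}.
\]
It plays the role of the region above the separatrix in \cite{V}, and it contains any given compact set if $M$ is large. The letter $C$ denotes positive constants that depend only on $a,b,c,I,\vr,\wb,M$. On $\CP$,
\begin{equation}\label{eq:wedge}
w\ge-C,\qquad p\ge\tilde p\ge-C,\qquad g\le C-av,\qquad (\vr-v)^+\le w/k_++C,\qquad w\le k_+p/\gamma+C .
\end{equation}

\subsection{Stochastic part}

An \emph{input} is an adapted non-decreasing c\`adl\`ag process $K$ with $K(0)=0$. It is either absolutely continuous or piecewise constant, and it has no jump in common with $\mathbf N$. For a deterministic input, we write
\[
m_\theta(t):=\E e^{\theta V_t},\qquad \fm:=m_{3/2}^{2/3},\qquad r=c\,m_1\le c\,\fm,\qquad R(t):=\E Z_t=\int_0^tr .
\]

\begin{definition}
A \emph{datum} is a pair $(\mu_0,\eta)$, where $\mu_0$ is a probability measure on $\CP$ with $\mu_0(e^{3v/2}+|w|)<\infty$ and $\eta\in \mathrm L^\infty([-D,0],\R_+)$. A solution of \eqref{eq:MKV} is required to have a locally integrable rate $r$. Its datum at time $t$ is the pair $(\mathcal L(X_t),r(t+\cdot))$. We denote by $\CK$ the set of data such that
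\[
\mu_0(e^{3v/2})\le J^{3/2},\qquad \mu_0(w)\le J^{1/4},\qquad \eta\le cJ .
\]
\end{definition}

For any fixed admissible $\mu_0$, the datum $(\mu_0,\mu_0(\lambda))$ belongs to $\CK$ once $J$ is large.

\section{Main results}\label{sec:main}

Let
\[
H:=\int_0^1\frac{1-z^c}{1-z}\,\rmd z,\qquad \rho_J:=\frac{e^{J+\vr+H}}J,
\]
and let $y$ be the increasing solution of
\[
(1-y)\,\dot y=\wb-y,\qquad y(0)=0 .
\]
If $\wb<1$, then $y$ is global and tends to $\wb$. If $\wb>1$, it reaches $1$ at the time $\Ton$ below. We also define $\Toff$:
\[
\Ton:=1-(\wb-1)\log\frac{\wb}{\wb-1},\qquad \Toff:=\frac1\alpha\log\frac{\rho_J}{e\gamma\log J}.
\]

\begin{theorem}[Bursting]\label{th:burst}
Let $\wb>1$ and $0<\epsilon<\Ton/2$. There is $J_\epsilon$ such that the following holds for all $J\ge J_\epsilon$ and $0\le D\le e^{-2J}$.
\begin{enumerate}
\item For every datum in $\CK$, there are times $0<\tau_1<\tau_2<\cdots$, with $\tau_1\le\log J$, such that for every $k\ge1$
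\begin{gather*}
|\tau_{k+1}-\tau_k-\Ton-\Toff|\le\epsilon,\\
\big|r(\tau_k+t)/\rho_J-e^{-y(t)}\big|\le\epsilon\quad\text{for }t\in[\epsilon,\Ton-\epsilon],\\
r(t)\le1/J\quad\text{for }t\in[\tau_k+\Ton+\epsilon,\ \tau_{k+1}-\epsilon].
\end{gather*}
\item For at least one datum in $\CK$, the law of the solution is periodic in time. Its minimal period is within $\epsilon$ of $\Ton+\Toff$.
\end{enumerate}
\end{theorem}

So the rate jumps to $\rho_J$, decreases to $\rho_J/e$, and then drops almost to zero for a time close to $J/\alpha$. The next theorem shows that the threshold $\wb=1$ is sharp.

\begin{theorem}[Sustained firing]\label{th:tonic}
Let $\wb<1$ and $\epsilon>0$. There is $J_\epsilon$ such that, for all $J\ge J_\epsilon$, $0\le D\le e^{-2J}$ and every datum in $\CK$, there is $\tau_1\le\log J$ with
\[
\big|r(\tau_1+t)/\rho_J-e^{-y(t)}\big|\le\epsilon\qquad\text{for all }t\ge\epsilon .
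\]
\end{theorem}

The last two theorems hold for every $J>0$ and every $D\ge0$.

\begin{theorem}[Mean-field limit]\label{th:mf}
For every datum, \eqref{eq:MKV} has a unique solution on $\R_+$, and $r$ is continuous on $\R_+$. Assume further that $\mu_0(e^{2v})<\infty$ and $\eta=\mu_0(\lambda)$. Let $(\bar X^i,\bar Z^i)$ be the solution built from the initial state and the Poisson measure of neuron $i$. For every $T$, there is $C_T$ such that for all $N$ and $i$
\[
\P\big(Z^{i,N}\not\equiv\bar Z^i\text{ on }[0,T]\big)+\sup_{t\le T}\E\big[1\wedge|X^{i,N}_t-\bar X^i_t|\big]+\E\Big[1\wedge\sup_{t\le T}\Big|\frac1N\sum_{j}Z^{j,N}_t-R(t)\Big|\Big]\le\frac{C_T}{\sqrt N}.
\]
\end{theorem}

Well-posedness for $D>0$ is due to \cite{V} when $b=1$; we include a short proof that covers our setting. By the estimate, the spike counts of the finite network reproduce any prescribed number of bursts with probability $1-O(N^{-1/2})$.

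\begin{theorem}[Stationary solutions]\label{th:stat}
For all $J>0$, $I\in\R$ and $D\ge0$, \eqref{eq:MKV} has a stationary solution.
\end{theorem}

For the AdEx model, this removes both restrictions in the existence theorem of \cite{V}. In the regime of theorem~\ref{th:burst}, however, no stationary solution attracts any datum of $\CK$.

Our results have the following limits. We do not prove that the periodic solution is unique or attracting at fixed $J$. We prove that all solutions from $\CK$ follow the same cycle forever, up to $\epsilon$ and a drift of the phase. The critical case $\wb=1$ is not treated, and neither is the limit $J\to\infty$ at a fixed positive delay.

\section{Preliminary results on the deterministic flow}\label{sec:flow}

\begin{lemma}\label{lem:flow}
Let $\kappa\ge0$ be locally integrable and let $(v,w)$ solve \eqref{eq:ode} from $(v_0,w_0)\in\CP$ at time $\sigma$.
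\begin{enumerate}
\item The set $\CP$ is invariant under the flow, the reset and upward jumps of $v$. If the solution explodes, then $\int e^v$ diverges at the explosion time.
\item Put $G(t):=\int_\sigma^t(\kappa+g)$ and $B(t):=\int_\sigma^te^{v_0+G}$. Before the explosion,
\[
e^{-\int_\sigma^t\lambda(v)}=(1-B(t))^c,\qquad \lambda(v(t))\,e^{-\int_\sigma^t\lambda(v)}=c\,e^{v_0+G(t)}(1-B(t))^{c-1}.
\]
In particular, $B$ tends to $1$ at the explosion time.
\item If $v_0=\vr$, then $G(t)\le\int_\sigma^t(\kappa+C)$.
\item We have $\frac{\rmd}{\rmd t}\tilde p\ge-\alpha\tilde p-C$, and a reset increases $\tilde p$ by at least $\wb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound on $q$ is preserved by \eqref{eq:pq}, because $(1+k_+)(b+k_+)M\ge k_+|I|$. It gives $v+M\ge-(w+bM)/k_+$. Hence $\dot w\ge-(1+b/k_+)(w+bM)$, and the bound on $w$ is preserved too. Jumps cause no difficulty, since $\vr\ge-M$. If $\int e^v$ is finite, \eqref{eq:ode} is a linear system with an integrable forcing and cannot explode.

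(ii) With $E:=\int_\sigma^te^v$, we have $v=v_0+G+E$. So $\dot Ee^{-E}=e^{v_0+G}$, that is $e^{-E}=1-B$.

(iii) Since $v\ge\vr+G$, \eqref{eq:wedge} gives $\dot G\le\kappa+C-aG$.

(iv) For $v<\vr$, use \eqref{eq:pq}. For $v\ge\vr$, the derivative is $bv-w\ge-\tilde p-C$, and $\tilde p\ge-C$. The claim about resets is immediate.
\end{proof}

\section{Study of the linearised process}\label{sec:lin}

By lemma~\ref{lem:flow}, a neuron always spikes before its flow explodes. So \eqref{eq:SDE} can be solved uniquely from one spike to the next, and the solution stays in $\CP$.

\subsection{Regularity}

For $\ell\ge1$, let $\psi_\ell(v):=\min(1,(v-\vr)^+/\ell)$. Let $\Pi^\ell_t:=\mathbf N((0,t]\times[0,ce^{\vr+\ell}])$, which is a Poisson process.

\begin{lemma}\label{lem:count}
For any input, almost surely,
\begin{equation}\label{eq:count}
\rmd Z+\rmd\psi_\ell(V)\le\ell^{-1}\rmd K+Ce^\ell\,\rmd t+\rmd\Pi^\ell .
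\end{equation}
Hence spikes do not accumulate. If $K$ is deterministic, $\|Z_t-Z_u\|_{\mathrm L^2}\le C(1+t-u+K(t)-K(u))$.
\end{lemma}

\begin{proof}
The function $\psi_\ell$ is non-decreasing and $1/\ell$-Lipschitz, and $e^v+g\le Ce^\ell$ where it is not constant. At a spike from $V\ge\vr+\ell$, the left side of \eqref{eq:count} vanishes. At any other spike it is at most $1$, and $\Pi^\ell$ jumps. The last claims follow with $\ell=1$.
\end{proof}

\subsection{Study of the jump rate}

In this subsection, $K=\int_0^\cdot\kappa$ is deterministic and $\E(e^{3V_0/2}+|W_0|)<\infty$. We put
\[
\mathcal I(u,t):=\int_u^te^{K(t')-K(u)}\,\rmd t'.
\]

\begin{lemma}\label{lem:mom}
The function $m_{5/2}$ is locally integrable. The expectations of $e^V$, of $e^{3V/2}$ and of Lipschitz piecewise $C^1$ functions of $X$ are locally absolutely continuous, with derivatives given by the generator. There is a constant $C_1\ge1$ such that $\dot\fm\le\kappa\fm-\fm^2/5$ whenever $\fm\ge C_1$. For $u<t$,
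\begin{equation}\label{eq:mom}
\fm(t)\le e^{K(t)-K(u)}\max\Big\{C_1,\ \min\Big(\fm(u),\frac5{\mathcal I(u,t)}\Big)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The generator maps $e^{\theta v}$ to
\begin{equation}\label{eq:gen}
(\theta-c)e^{(\theta+1)v}+\theta(\kappa+g)e^{\theta v}+ce^{\theta\vr}e^v .
\end{equation}
For $\theta=3/2$ and $c\ge2$, this is at most
\[
\tfrac32\kappa e^{3v/2}+C-\tfrac38e^{5v/2}-\tfrac32(w+bM)e^{3v/2}.
\]
By localization and the lemmas of Gronwall and Fatou, $m_{3/2}$ is locally bounded, and $m_{5/2}$ and $\E|W|e^{3V/2}$ are locally integrable. Since $\dot w\le be^v+bM$, the functions $\E|W|$ and $\E|V|$ are locally bounded too. All terms in It\^o's formula are therefore integrable.

From $m_{5/2}\ge\fm^{5/2}$ we get $\dot\fm\le\kappa\fm+C\fm^{-1/2}-\fm^2/4$, which gives the differential inequality. It implies that $e^{-K}\max(\fm,C_1)$ is non-increasing. This proves \eqref{eq:mom} with $\fm(u)$, and all of \eqref{eq:mom} if $\fm\le C_1$ somewhere in $[u,t]$. Otherwise $(e^K/\fm)'\ge e^K/5$ on $[u,t]$, and we integrate.
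\end{proof}

\begin{lemma}\label{lem:ceiling}
If $|K-JR|\le1/2$ on $[0,t]$, then $\fm(t)\le Ce^J(1+J+\fm(0))$.
\end{lemma}

\begin{proof}
If $K(t)\le J+2$, apply \eqref{eq:mom} with $u=0$. Otherwise choose $u$ with $K(t)-K(u)=J+2$, so that $R(t)-R(u)\ge1+1/J$. By \eqref{eq:mom}, it suffices to show that $\mathcal I(u,t)\ge1/(C(1+J))$.

This is clear if $t-u\ge1$. If $t-u<1$, lemma~\ref{lem:flow} (ii) and (iii) show that each spike in $(u,t]$ is followed by another one before $t$ with conditional probability at most $cB(t)\le C\mathcal I(u,t)$. Hence
\[
R(t)-R(u)\le1+C\mathcal I(u,t)\,(R(t)-R(u)),
\]
and $C\mathcal I(u,t)\ge1/(1+J)$.
\end{proof}

\subsection{Dependence on the input}

The flow separates nearby trajectories at rate $e^v$, but spikes end them at the larger rate $ce^v$. This gives a Lipschitz estimate in terms of the cumulated input. We use the $\ell^1$ norm on $\R^2$.

\begin{proposition}\label{prop:coupling}
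Let $X$ and $\bar X$ solve \eqref{eq:SDE} with the same Poisson measure and with inputs $K$ and $\bar K$, where $\bar K$ is deterministic and absolutely continuous. Put $\delta:=K-\bar K$, and let $\vartheta$ be a stopping time with $|\delta|\le1/4$ on $[0,\vartheta)$. For $t\le T$, the three quantities
\[
\P\big(Z\not\equiv\bar Z\text{ on }[0,t\wedge\vartheta]\big),\qquad
\E\sup_{[0,t\wedge\vartheta]}|Z-\bar Z|,\qquad
\E\big[1\wedge|X_t-\bar X_t-(\delta_t,0)|\,;\,t<\vartheta\big]
\]
are bounded by
\[
C'\Big(\E\big[1\wedge|X_0-\bar X_0|\big]+\E\int_0^{t\wedge\vartheta}(1+e^{\bar V})|\delta|\Big),
\]
where $C'$ depends only on $T$, $\bar K(T)$ and the fixed parameters.
\end{proposition}

\begin{proof}
Let $\zeta$ be the first time at which exactly one of the two neurons spikes, with $\zeta:=0$ if $|X_0-\bar X_0|>1$. Put
\[
U:=V-\bar V-\delta,\qquad \mathsf d_t:=(|U_t|+|W_t-\bar W_t|)\indic_{t<\zeta},\qquad m:=\min(e^V,e^{\bar V}),\qquad \mathcal D:=|e^V-e^{\bar V}|.
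\]
Jumps of $K$ do not affect $U$. Before $\zeta\wedge\vartheta$, the flow increases $\mathsf d$ at rate at most $\mathcal D+C(\mathsf d+|\delta|)$. Common spikes occur at rate $cm$. They replace $U$ by $-\delta$ and preserve $W-\bar W$. The time $\zeta$ occurs at rate $c\mathcal D$ and sends $\mathsf d$ to $0$. The drift of $\mathsf d$ is thus at most
\[
\mathcal D-c(m+\mathcal D)|U|+cm|\delta|+C(\mathsf d+|\delta|).
\]
We have $(m+\mathcal D)|V-\bar V|\ge\mathcal D$ and $|U|\ge|V-\bar V|-|\delta|$. Since $|\delta|\le1/4$ and $c\ge2$, the drift is at most
\[
-\tfrac14c\mathcal D+C\mathsf d+C(1+e^{\bar V})|\delta|.
\]
So the non-negative process $\mathsf d_t+\frac14\indic_{\zeta\le t}$ has drift at most $C\mathsf d+C(1+e^{\bar V})|\delta|$. After localization, Gronwall's lemma bounds $\E\mathsf d_{t\wedge\vartheta}$ and $\P(\zeta\le t\wedge\vartheta)$, hence the first and third quantities.

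The spike counts agree before $\zeta$. By \eqref{eq:count} with $\ell=1$, the conditional expectation at time $\zeta$ of the number of spikes in $[\zeta,t\wedge\vartheta]$ is at most $C(1+T+\bar K(T))$. This bounds the second quantity.
\end{proof}

\section{Study of the nonlinear process and of the network}\label{sec:nl}

\begin{proof}[Proof of theorem~\ref{th:mf}]
\textbf{Step 1: well-posedness.} By lemma~\ref{lem:mom}, any solution has a continuous rate. If $D>0$, the input on each interval $[kD,(k+1)D]$ is determined by the past, and we conclude by induction.

Let $D=0$. Put $\Lambda:=2cJ\max(C_1,\fm(0))$ and $T:=1/(4\Lambda)$. By \eqref{eq:mom}, the map $K\mapsto JR$ preserves the complete set of non-decreasing $\Lambda$-Lipschitz functions on $[0,T]$ that vanish at $0$. By proposition~\ref{prop:coupling}, one of its iterates is a contraction for the uniform norm. The same proposition gives uniqueness. The existence time depends only on $\fm(0)$, and $\fm$ stays bounded by lemma~\ref{lem:ceiling}. So the solution is global.

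\textbf{Step 2: fluctuations of independent neurons.} The network is defined for all time: sum \eqref{eq:count} over the neurons with $\ell=2J+1$, and absorb the input in the left side. Put $m_2:=\mu_0(e^{2v})$ on $[-D,0]$. By lemma~\ref{lem:mom}, $\int_{-D}^Tm_2<\infty$. The $\bar X^j$ are independent, so
\begin{equation}\label{eq:lln}
\int_{-D}^T\E\Big|\frac1N\sum_je^{\bar V^j_t}-m_1(t)\Big|\,\rmd t+\E\sup_{-D\le t\le T}\Big|\frac1N\sum_j\bar Z^j_t-\E\bar Z^1_t\Big|+\frac1N\E\max_j(\bar Z^j_T-\bar Z^j_{-D})\le\frac{C_T}{\sqrt N}.
\end{equation}
Indeed, the first term is a variance bound. For the second, split $\bar Z^j$ into its compensator and a martingale, and use the first term and Doob's inequality. For the third, bound the maximum by the Euclidean norm.

\textbf{Step 3: comparison.} Let $\delta^i:=K^{i,N}-K$, and let $\vartheta$ be the first time at which $\max_i|\delta^i|>1/4$. Put
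\[
\mathsf e(t):=\E\sup_{[0,t\wedge\vartheta]}\max_i|\delta^i| .
\]
The counts $Z^{j,N}$ and $\bar Z^j$ agree on $[-D,0]$. By \eqref{eq:lln} and proposition~\ref{prop:coupling},
\begin{align*}
\mathsf e(t)&\le\frac JN\sum_j\E\sup_{[0,t\wedge\vartheta]}|Z^{j,N}-\bar Z^j|+\frac{C_T}{\sqrt N}\\
&\le C_T\,\E\int_0^{t\wedge\vartheta}\Big(1+\frac1N\sum_je^{\bar V^j}\Big)\max_i|\delta^i|+\frac{C_T}{\sqrt N}
\le C_T\int_0^t\mathsf e+\frac{C_T}{\sqrt N}.
\end{align*}
In the last inequality we replaced the empirical mean by $m_1$, using \eqref{eq:lln} and $|\delta^i|\le1/4$. Hence $\mathsf e(T)\le C_T/\sqrt N$, and $\P(\vartheta\le T)\le4\mathsf e(T)$. The theorem follows from proposition~\ref{prop:coupling}, exchangeability and \eqref{eq:lln}.
\end{proof}

\begin{lemma}\label{lem:cont}
Give $\CK$ the weak topology for $\mu_0$ and the weak-$*$ topology for $\eta$. Then $\CK$ is convex, compact and metrizable. Moreover, $R$ depends continuously on the datum for locally uniform convergence, and $(t,\mu_0,\eta)\mapsto\mathcal L(X_t)$ is continuous.
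\end{lemma}

\begin{proof}
The functions $e^{3v/2}$ and $w$ are continuous and bounded below on $\CP$, and their sum has compact sublevel sets in $\CP$. This gives compactness. Along a convergent sequence of data, the primitives of the histories converge uniformly, and the initial states can be coupled so as to converge in probability. Apply proposition~\ref{prop:coupling}, with the limit solution as $\bar X$, and Gronwall's lemma. We find that $\delta$ tends to $0$ locally uniformly, so that it stays below $1/4$. Hence $R$ and $\mathcal L(X_t)$ converge locally uniformly in time. Finally, $\bar X$ almost surely has no jump at a given time.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:stat}]
Let $\mu$ be an invariant law of \eqref{eq:SDE} with a constant current $\kappa$. By \eqref{eq:count} with $\ell=2J+1$, we have $J\mu(\lambda)\le\kappa/2+\Lambda/2$, for some $\Lambda$ that does not depend on $\kappa$.

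Put $A:=\max(C_1,5\Lambda)$. Let $\mathcal C$ be the compact convex set of laws on $\CP$ with $\fm\le A$ and $\mu(w)\le(b+c\wb)A$. For $\kappa\in[0,\Lambda]$, the semigroup preserves $\mathcal C$, by lemma~\ref{lem:mom} and the inequality $\frac{\rmd}{\rmd t}\E W\le(b+c\wb)\fm-\E W$. It is jointly continuous in $(\kappa,\mu)$ by proposition~\ref{prop:coupling}. Averaging in time shows that the set $\mathcal C_\kappa$ of invariant laws in $\mathcal C$ is non-empty. It is convex and has a closed graph in $\kappa$.

The map $\mu\mapsto\mu(\lambda)$ is continuous on $\mathcal C$, by uniform integrability. So the two sets
\[
\{\kappa: J\mu(\lambda)\ge\kappa\text{ for some }\mu\in\mathcal C_\kappa\},\qquad \{\kappa: J\mu(\lambda)\le\kappa\text{ for some }\mu\in\mathcal C_\kappa\}
\]
are closed. They cover $[0,\Lambda]$ and contain $0$ and $\Lambda$ respectively, so they intersect. At a common point, a convex combination gives $\mu\in\mathcal C_\kappa$ with $J\mu(\lambda)=\kappa$.
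\end{proof}

\section{Study of a burst}\label{sec:burst}

From now on, $J$ is large, $0\le D\le e^{-2J}$, and $X$ solves \eqref{eq:MKV} with a datum in $\CK$. The symbol $o(1)$ refers to $J\to\infty$. It is uniform in the datum, in $D$ and in the times under consideration, but it may depend on a fixed $\epsilon$. We put
\[
n:=e^{J/40},\qquad \varepsilon_J:=e^{-J^{1/3}},\qquad \omega(t):=\wb\int_0^te^{-(t-t')}\,\rmd R(t').
\]
We call $R(t)$ the \emph{count} at time $t$. It is continuous and strictly increasing. The times $\tau$ and $t_1$ are defined by $R(\tau)=1$ and $R(t_1)=n$.

We collect three elementary facts. First, $|K-JR|\le JD\sup r$, which is at most $e^{-J/2}$ as long as $r\le e^{5J/4}$. By lemma~\ref{lem:ceiling}, $r$ never reaches that level. So, for all time,
\begin{equation}\label{eq:apriori}
|K-JR|\le e^{-J/2},\qquad \fm\le CJe^J,\qquad \E V^+\le\log(1+m_1)\le2J .
\end{equation}
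Second, $\frac{\rmd}{\rmd t}\E W=b\,\E V-\E W+\wb r$, and $\E V\le\min(r,2J)$. Hence
\begin{equation}\label{eq:EW}
\E W_t\le e^{-t}\E W_0+CR(t),\qquad \E W_t\le\omega(t)+CJ .
\end{equation}
Third, the process $A:=(\vr-V)^+$ is set to zero by spikes, and
\begin{equation}\label{eq:A}
A\le W/k_++C,\qquad \dot A\le W+C-\kappa\quad\text{while }A>0 .
\end{equation}

\subsection{Ignition}

\begin{lemma}\label{lem:ignition}
Fix $\epsilon\in(0,1)$ and put
\[
t_*:=\log\max\Big(1,\frac{\E W_0}{(1-\epsilon)k_+\log J}\Big).
\]
Then $t_1\le t_*+o(1)$ and $t_1-\tau=o(1)$, and $r\ge e^{J/18}$ on $[\tau,t_1]$. Moreover, there is an event $\mathcal G$ of probability at least $1-\varepsilon_J/2$ on which $V_t\ge\vr$ and $|W_t|\le n^{3/2}$ whenever $n/2\le R(t)\le n$.
\end{lemma}

\begin{proof}
Let $f(v):=\min(v-\vr,J/4)$, $\Phi:=\E f(V)$ and $\Psi:=\Phi+(JR-K)/2$. Then $|\Psi-\Phi|\le e^{-J/2}$ and $\Phi\ge-\E A$. By Jensen's inequality, $r\ge ce^{\vr+\Phi}$. The generator gives
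\[
\dot\Phi\ge\kappa\,\P(V<\vr+J/4)-\tfrac J4r-a\,\E V^+-\E W-C .
\]
If $\Phi\le J/16$ and $\E A\le J/16$, then $\E f(V)^+\le J/8$, so the probability above is at least $1/2$. Since $\E V^+\le r$, we obtain
\begin{equation}\label{eq:Psi}
\dot\Psi\ge\tfrac J5r-\E W-C\qquad\text{whenever }\Phi\le J/16\text{ and }\E A\le J/16 .
\end{equation}

\textbf{Step 1.} Initially, $\Phi\le\log J-\vr$. Let $t_0$ be the first time at which $\Phi=J/16$ or $R=1$. On $[0,t_0]$, both $\E W$ and $\E A$ are at most $CJ^{1/4}$, so \eqref{eq:Psi} applies.

On $[t_*,t_0]$, \eqref{eq:EW} and \eqref{eq:A} give $\E W\le(1-\epsilon)k_+\log J+C$ and $\Phi\ge-(1-\epsilon)\log J-C$. Thus $Jr\ge J^\epsilon/C$, and $\dot\Psi\ge Jr/6\ge Je^\Psi/C$. The positive function $e^{-\Psi}$ starts below $CJ^{1-\epsilon}$ and decreases at speed at least $J/C$. Hence
\[
t_0\le t_*+CJ^{-\epsilon}\le\tfrac12\log J .
\]
Integrating \eqref{eq:Psi} over $[0,t_0]$ gives $\frac J5R(t_0)\le\frac J{16}+CJ^{1/4}\log J$. So $R(t_0)<1/2$ and $\Phi(t_0)=J/16$.

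\textbf{Step 2.} Let $t'$ be the first time after $t_0$ at which $\Phi=J/17$ or $R=n$. On $[t_0,t']$ we have $r\ge e^{J/18}$, so $t'-t_0\le ne^{-J/18}$. On this interval $\E W\le Cn$, and \eqref{eq:A} gives
\[
\E A\le CJ^{1/4}+Cn^2e^{-J/18}\le J/16 .
\]
By \eqref{eq:Psi}, $\Psi$ increases whenever $\Phi\le J/16$. Hence $\Phi\ge J/16-1$ on $[t_0,t']$, and $t'=t_1$. This proves the first claims.

\textbf{Step 3.} Since $\dot w\le be^v+bM$, we have $\E\sup_{[t_0,t_1]}|W|\le Cn$. By Markov's inequality, the event
\[
\mathcal G:=\Big\{\sup_{[t_0,t_1]}|W|\le n^{3/2},\ A_{t_0}\le n^{1/2}\Big\}
\]
has the required probability. On $\mathcal G$, the process $A$ grows by at most $1$ during $[t_0,t_0+D]$. Afterwards $\kappa\ge Je^{J/18}\gg n^{3/2}$, so $A$ decreases at speed at least $\kappa/2$ while it is positive. It vanishes before the count reaches $n/2$, and remains zero until $t_1$.
\end{proof}

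\subsection{An asymptotic formula for the jump rate}

When $R(t)\ge1$, we define $t^-$ by $R(t^-)=R(t)-1$.

\begin{proposition}\label{prop:front}
Let $u<t$ satisfy $R(t)-R(u)=2$. Let $\omega_0\in[0,\rho_J]$ and $\Delta\in[e^{J/100},\rho_J]$ be such that
\begin{itemize}
\item[(a)] $\P(V_u<\vr\text{ or }|W_u-\omega_0|>\Delta)\le\varepsilon_J$;
\item[(b)] $\Delta(t-u)\le J^{-1/4}$ and $\omega_0(t-u)\le10\log J$;
\item[(c)] $\omega_0|\sigma-t^-|\le J^{-1/4}$ whenever $J|R(\sigma)-R(t^-)|\le\log^2J$.
\end{itemize}
Then $r(t)=(1+o(1))\,\rho_J\,e^{-\omega_0(t-t^-)}$.
\end{proposition}

\begin{proof}
Note that $t-u\le e^{-J/100}$. Put $S(t'):=JR(t')-\omega_0t'$.

\textbf{Step 1: flow lines.} Consider a solution of \eqref{eq:ode} started at $\sigma\in[u,t]$, with $v_0\ge\vr$ and $|w_0-\omega_0|\le2\Delta$. We follow it until time $t$ or until it explodes.

As long as $|w-\omega_0|\le3\Delta$, we have $v\ge\vr-(\omega_0+3\Delta+C)(t-u)\ge-J$. We also have $\dot v\ge e^v/2$ when $v\ge2J$. Therefore
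\[
\int|v|\le2J(t-u)+2\int_{2J}^\infty ze^{-z}\,\rmd z\le J^{-1/4},\qquad |w-w_0|\le11\log J<\Delta .
\]
So the bound $|w-\omega_0|\le3\Delta$ never fails. With \eqref{eq:apriori}, the function $G$ of lemma~\ref{lem:flow} satisfies
\begin{equation}\label{eq:G}
G(t')=S(t')-S(\sigma)+O(J^{-1/4}).
\end{equation}

\textbf{Step 2: bad spikes.} Call a spike in $(u,t]$ \emph{good} if $|W-\omega_0|\le2\Delta$ just after it, and \emph{bad} otherwise. Suppose that the event in (a) does not occur, and that $(\wb+11\log J)(Z_t-Z_u)\le\Delta$. Then all spikes are good, by step 1 and induction. Since $\E(Z_t-Z_u)=2$, a bad spike occurs with probability at most $2\varepsilon_J$.

Let $\nu(\rmd\sigma,\rmd w)$ be the mean measure of the pairs formed by a spike time in $(u,t]$ and the value of $W$ just after it. Its first marginal is $\rmd R$. By lemma~\ref{lem:count} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:bad}
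\nu(\text{bad})\le CJ\varepsilon_J^{1/2}.
\end{equation}

\textbf{Step 3: survival.} Let $\mathsf s(\sigma,w)$ be the probability that a neuron started from $(\vr,w)$ at time $\sigma$ does not spike until $t$. We parametrize $\sigma$ by $x:=J(R(\sigma)-R(t^-))\in[-J,J]$, so that $\rmd R=\rmd x/J$. Put
\[
\xi:=\omega_0(\sigma-t^-),\qquad B_*:=e^{\vr}\int_u^te^{S(t')-S(t^-)}\,\rmd t'.
\]
By (b) and (c), $|\xi|\le J^{-1/4}$ when $|x|\le\log^2J$, and $|\xi|\le10\log J\le|x|/2$ otherwise. Next,
\[
e^{\vr}\int_\sigma^te^{S(t')-S(\sigma)}\,\rmd t'=B_*e^{\xi-x}-e^{\vr}\int_u^\sigma e^{S(t')-S(\sigma)}\,\rmd t',
\]
and the last integral is at most $J^{10}(t-u)$. For a good spike, lemma~\ref{lem:flow} (ii) and \eqref{eq:G} give
\begin{equation}\label{eq:surv}
\mathsf s=\big(1-\theta B_*e^{\xi-x}+\theta'\big)_+^c,\qquad |\theta-1|\le CJ^{-1/4},\quad 0\le\theta'\le J^{-2}.
\end{equation}
This includes the case where the flow explodes before $t$: then $B$ reaches $1$, and \eqref{eq:surv} holds with the largest allowed $\theta$.

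For fixed $B>0$, a translation of $x$ shows that
\[
\int_\R\big[(1-Be^{-x})^c_+-\indic_{x>0}\big]\rmd x=-H-\log B .
\]
The bounds on $\xi$ then give, uniformly in $\theta$ and $\theta'$,
\begin{equation}\label{eq:int}
\int_{-J}^J\big(1-\theta Be^{\xi-x}+\theta'\big)_+^c\,\rmd x=J-H-\log B+o(1).
\end{equation}

\textbf{Step 4: conservation of mass determines $B_*$.} Decomposing according to the last spike,
\begin{equation}\label{eq:mass}
1=\P(Z_t=Z_u)+\int\mathsf s\,\rmd\nu .
\end{equation}
Fix $\epsilon\in(0,1)$. If $B_*\le e^{-H-\epsilon}$, then \eqref{eq:bad}, \eqref{eq:surv} and \eqref{eq:int} give $J\int\mathsf s\,\rmd\nu\ge J+\epsilon-o(1)$. This contradicts \eqref{eq:mass}. So $B_*>e^{-H-\epsilon}$.

Now take a flow line as in step 1, started at time $u$. If it existed until $t$, it would satisfy $B(t)\ge\frac12B_*e^JJ^{-10}>1$, which is impossible. So it explodes before $t$, and (a) gives $\P(Z_t=Z_u)\le\varepsilon_J$.

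If $B_*\ge e^{-H+\epsilon}$, then $J$ times the right side of \eqref{eq:mass} is at most $J-\epsilon+o(1)$, again a contradiction. Hence $B_*=e^{-H}+o(1)$.

\textbf{Step 5: the rate.} The event that there is no spike in $(u,t]$, or that the last one is bad, has probability at most $3\varepsilon_J$. By H\"older's inequality and \eqref{eq:apriori}, it contributes at most $CJe^J\varepsilon_J^{1/3}=o(\rho_JJ^{-10})$ to $r(t)$. This is negligible by (b).

By lemma~\ref{lem:flow} (ii) and \eqref{eq:G}, the good spikes contribute
\[
(1+o(1))\,e^{\vr+J-\omega_0(t-t^-)}\int_{\text{good}}c\,e^{\xi-x}\big(1-\theta B_*e^{\xi-x}+\theta'\big)_+^{c-1}\rmd\nu .
\]
The integrand is bounded by a constant. It vanishes for $x<-C$, and is at most $Ce^{-x/2}$ for $x>0$. By \eqref{eq:bad} and dominated convergence, $J$ times the integral tends to
\[
\int_\R c\,e^{-x}(1-e^{-H-x})_+^{c-1}\,\rmd x=e^H.\qedhere
\]
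\end{proof}

As a first application, take $\omega_0=0$ and $\Delta=n^{3/2}$. By lemma~\ref{lem:ignition}, the hypotheses hold at counts close to $n$, and
\begin{equation}\label{eq:start}
r(t)=(1+o(1))\rho_J\qquad\text{when }n-3\le R(t)\le n .
\end{equation}

\subsection{Concentration of the adaptation variable}

The next lemma provides hypothesis (a) later in the burst. Its lower bound is almost sure, because the explosive drift forces every neuron to keep spiking.

\begin{lemma}\label{lem:conc}
Let $u\ge t_1$. Assume that $\omega\le\rho_J/2$ on $[0,u]$, and that $\rho_J/4000\le r\le2\rho_J$ on $[t_1-D,u]$. Then
\begin{enumerate}
\item $\tilde p(X_u)\ge\omega(u)-C\rho_JJ^{-1/2}$ almost surely;
\item $\P\big(V_u<\vr\text{ or }|W_u-\omega(u)|>\rho_JJ^{-1/3}\big)\le\varepsilon_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde\omega$ solve $\dot{\tilde\omega}=-\tilde\omega+\wb\kappa/J$ with $\tilde\omega(0)=0$. By \eqref{eq:apriori} and an integration by parts, $|\tilde\omega-\omega|\le1$.

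\textbf{Step 1: lower bound.} Put $J':=J+\sqrt J$ and $v_J:=\vr+J'-1$. On $[t_1,u]$ we have $\kappa\le2J\rho_J\le e^{v_J}$. Let $\phi$ be the continuous function that vanishes on $(-\infty,\vr]$ and satisfies
\[
\phi'(v)=\frac1{J'}\min(1,e^{v_J-v})\qquad\text{for }v>\vr .
\]
Then $0\le\phi\le1$. For $v>\vr$, we have $\phi'(v)(e^v+\kappa)\ge\kappa/J'$ and $|v|\phi'(v)\le C$.

Consider $\Xi:=\tilde p(X)+\wb\phi(V)$. By lemma~\ref{lem:flow} (iv), it does not decrease at spikes. We claim that between spikes, during $[t_1,u]$,
\begin{equation}\label{eq:Xi}
\dot\Xi\ge-\Xi+\wb\kappa/J-C\rho_JJ^{-1/2}\qquad\text{whenever }\Xi\le\rho_J .
\end{equation}
If $V\ge\vr$, then $|\Xi-W|\le C$, and
\[
\dot\Xi=bV-W+\wb\phi'(V)(e^V+\kappa+g)\ge-\Xi+\wb\kappa/J'-C\rho_J/J .
\]
This gives \eqref{eq:Xi}, because $\kappa/J-\kappa/J'\le2\rho_JJ^{-1/2}$. If $V<\vr$, then $\Xi=p$, and \eqref{eq:pq} gives $\dot\Xi\ge-\Xi+k_-(\kappa-|I|-\Xi)$. This also gives \eqref{eq:Xi}, because $\kappa\ge J\rho_J/4000$.

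With the constant of \eqref{eq:Xi}, the function $\tilde\omega-C\rho_JJ^{-1/2}$ solves the corresponding equation. It stays below $\rho_J$, and it is below $\Xi$ at time $t_1$, since $\omega(t_1)\le\wb n$ and $\Xi\ge-C$. So it stays below $\Xi$. This proves (i), and also $W_u\ge\omega(u)-C\rho_JJ^{-1/2}$.

\textbf{Step 2: upper bound.} Apply \eqref{eq:count} with $\ell=J-\sqrt J$ to $W+\wb\psi_\ell(V)$. For all $t\ge0$, we get
\[
W_t\le W_0^++\wb+\frac J\ell\,\tilde\omega(t)+\Upsilon_t,\qquad
\Upsilon_t:=\int_0^te^{-(t-t')}\big[(bV_{t'}^++Ce^\ell)\,\rmd t'+\wb\,\rmd\Pi^\ell_{t'}\big].
\]
By \eqref{eq:apriori}, $\E(W_0^++\Upsilon_u)\le Ce^{J-\sqrt J}$. Also $\Upsilon_t\le e\Upsilon_u$ for $t\in[(u-1)^+,u]$. By Markov's inequality, with probability at least $1-\varepsilon_J/2$,
\begin{equation}\label{eq:Wup}
W_t\le\omega(t)+C\rho_JJ^{-1/2}\qquad\text{for all }t\in[(u-1)^+,u].
\end{equation}

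\textbf{Step 3: the potential.} Assume that \eqref{eq:Wup} and $\mathcal G$ hold, and put $u':=\max(t_1,u-1)$. By \eqref{eq:A}, on $[u',u]$ the process $A$ decreases at speed at least $J\rho_J/8000$ while it is positive. If $u'=t_1$, then $A_{u'}=0$. Otherwise $u-u'=1$ and $A_{u'}\le C\rho_J$. In both cases $A_u=0$, which completes the proof of (ii).
\end{proof}

\subsection{Evolution during the burst}

We introduce the scaled quantities
\[
L:=\rho_J/r,\qquad Q(t):=\rho_J(t-t^-),\qquad \beta:=\omega/\rho_J,
\]
and regard them as functions of either the time $t$ or the count $s=R(t)$. Then
\begin{equation}\label{eq:slow}
Q(s)=\int_{s-1}^sL,\qquad \frac{\rmd\beta}{\rmd t}=\frac\wb L-\beta,\qquad \frac{\rmd\beta}{\rmd s}=\frac{\wb-\beta L}{\rho_J}.
\end{equation}
Define
\begin{align*}
t_2&:=\inf\{t\ge t_1: Q(t)\ge15\text{ or }\beta(t)\ge1/2\},\qquad s_2:=R(t_2),\\
t_3&:=\inf\{t\ge t_2: Q(t)\ge9\log J\text{ or }R(t)\ge s_2+1/2\},
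\end{align*}
with $t_3=\infty$ if $t_2=\infty$. If $t_2$ is finite, then $t_3^-\le t_2$, so $t_3-t_2\le9\log J/\rho_J$.

\begin{proposition}\label{prop:formula}
On $[t_1,t_3]$,
\begin{equation}\label{eq:formula}
L=(1+o(1))\,e^{\beta Q}.
\end{equation}
In particular, $1/2\le L\le4000$ for counts in $[n-3,s_2]$.
\end{proposition}

\begin{proof}
We use induction on the count, by steps of $1/2$, starting from \eqref{eq:start}. Let $t\in[t_1,t_3]$. We may assume that $1/2\le L\le4000$ for counts in $[n-3,R(t)-1/2]$. Indeed, these counts do not exceed $s_2$, so $\beta Q\le15/2$ there, and $2e^{15/2}<4000$.

Define $u$ by $R(u)=R(t)-2$. We apply proposition~\ref{prop:front} with $\omega_0=\omega(u)$ and $\Delta=\rho_JJ^{-1/3}$. Hypothesis (a) follows from lemma~\ref{lem:conc} if $u\ge t_1$, and from lemma~\ref{lem:ignition} otherwise. Hypothesis (b) holds because
\[
\rho_J(t-u)=Q(t)+Q(t^-)\le9\log J+15 .
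\]
Hypothesis (c) holds because $L\le4000$ at counts close to $R(t)-1$.

Finally $|\omega(t)-\omega(u)|\le C\log J$, so $\omega(u)(t-t^-)=\beta(t)Q(t)+o(1)$. This gives \eqref{eq:formula}. The error in proposition~\ref{prop:front} is uniform, so it does not depend on the number of steps.
\end{proof}

\begin{proposition}\label{prop:slow}
If $\wb<1$, then $r(t_1+t)/\rho_J=e^{-y(t)}+o(1)$ uniformly for $t\ge0$. If $\wb>1$, the same holds uniformly on compact subsets of $[0,\Ton)$, and
\[
t_2=t_1+\Ton+o(1),\qquad \beta(t_2)=1/e+o(1),\qquad Q(t_2)=15 .
\]
\end{proposition}

\begin{proof}
For $\beta\in[0,1/e]$, let $Y(\beta)\in[0,1]$ solve $Ye^{-Y}=\beta$. Then $L_*:=e^{Y(\beta)}$ satisfies $L_*=e^{\beta L_*}$. Fix a small $\epsilon>0$, and let $t_\epsilon$ be the first time after $t_1$ at which $\beta=1/e-\epsilon$.

\textbf{Step 1: before the fold.} We work on $[t_1,t_\epsilon\wedge t_2]$. If $L\le e$ on $[n-1,s]$, then \eqref{eq:formula} gives $L(s)\le(1+o(1))e^{1-e\epsilon}<e$. By continuity, $L\le e$ throughout. So $Q\le e$, and $t_\epsilon\le t_2$.

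On $[0,e]$, the map $z\mapsto e^{\beta z}$ has Lipschitz constant at most $\beta e\le1-e\epsilon$. By \eqref{eq:slow}, $\beta$ varies by $O(1/\rho_J)$ over one count. Hence
\[
|L-L_*|(s)\le(1-e\epsilon)\sup_{[s-1,s]}|L-L_*|+o(1).
\]
On $[n-1,n]$ we have $L-L_*=o(1)$, by \eqref{eq:start}. It follows that $L=L_*+o(1)$ up to time $t_\epsilon$. So
\[
\dot\beta=\wb e^{-Y(\beta)}-\beta+o(1),\qquad \beta(t_1)=o(1).
\]
The function $\beta_\infty(t):=y(t)e^{-y(t)}$ solves the same equation without error terms. Since $Y$ is increasing, the difference $z(t):=|\beta(t_1+t)-\beta_\infty(t)|$ satisfies $\dot z\le-z+o(1)$. Thus $z=o(1)$ as long as both functions are under consideration.

If $\wb<1$, choose $\epsilon$ with $\wb e^{-\wb}<1/e-2\epsilon$. Then $t_\epsilon=\infty$, and the proof is complete. If $\wb>1$, then $\beta_\infty$ increases to $1/e$ at speed at least $(\wb-1)/e$. So $|t_\epsilon-t_1-\Ton|\le C\epsilon$, and the formula for $r$ holds up to $t_\epsilon$.

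\textbf{Step 2: the solution cannot linger at the fold.} Let $\wb>1$. Cut $[R(t_\epsilon),s_2]$ into consecutive blocks of length $J$ and a shorter remainder. On each of them, $\beta$ varies by $O(J/\rho_J)$, and the elapsed time is at most $4000J/\rho_J$.

Consider a full block. Let $\beta$ be the value at its start, and $\bar L$ the mean of $L$ over it. Since $L$ is bounded, the mean of $Q$ is $\bar L+O(1/J)$. Averaging \eqref{eq:formula} and using Jensen's inequality gives $\bar L\ge(1-o(1))e^{\beta\bar L}$. With $z:=\beta\bar L$, this reads
\[
ze^{-z}\ge(1-o(1))\,\beta .
\]
There are two consequences. First, $\beta\le1/e+o(1)$. Second, if $\beta\ge1/e-\epsilon$ and $\epsilon$ is small enough in terms of $\wb$, then $z\le(1+\wb)/2$. In that case \eqref{eq:slow} shows that $\beta$ increases by at least $(\wb-1)J/(3\rho_J)$ over the block.

By induction, $\beta$ increases in this way over every full block. So there are at most $C\epsilon\rho_J/J$ of them. Hence $t_2-t_\epsilon\le C\epsilon$ and $|\beta(t_2)-1/e|\le2\epsilon$. In particular $\beta(t_2)<1/2$, so $Q(t_2)=15$. As $\epsilon$ is arbitrary, the claim follows.
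\end{proof}

\begin{proof}[Proof of theorem~\ref{th:tonic}]
Take $\tau_1=\tau$. Lemma~\ref{lem:ignition} gives $\tau\le\log J$ and $0\le t_1-\tau=o(1)$. Since $y$ is uniformly continuous, proposition~\ref{prop:slow} gives the result.
\end{proof}

\subsection{End of the burst}

For the rest of the proofs, $\wb>1$.

\begin{lemma}\label{lem:collapse}
We have $t_3=\tau+\Ton+o(1)$ and
\[
r(t_3)\le\rho_JJ^{-3},\qquad \E\,p(X_{t_3})\le(1+o(1))\rho_J/e .
\]
Almost surely, for all $t\ge0$,
\begin{equation}\label{eq:plow}
p(X_{t_3+t})\ge(1-o(1))\frac{\rho_J}e\,e^{-\alpha t}-C .
\end{equation}
\end{lemma}

\begin{proof}
The value of $t_3$ follows from proposition~\ref{prop:slow} and $t_3-t_2=o(1)$. At counts in $[s_2-1/2,R(t_3)]$, we have $\beta=1/e+o(1)>1/3$.

Suppose that $R(t_3)=s_2+1/2$. Put $\mathcal U(s):=\exp(-\rho_Jt(s)/3)$, where $t(s)$ is the time at which the count is $s$. Then $e^{Q(s)/3}=\mathcal U(s-1)/\mathcal U(s)$. By \eqref{eq:formula}, $L\ge\frac12e^{Q/3}$ on $[s_2-1/2,s_2+1/2]$. So on this interval,
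\[
\mathcal U'(s)=-\tfrac13L(s)\,\mathcal U(s)\le-\tfrac16\,\mathcal U(s-1).
\]
Integrate over $[s,s+1/2]$, for $s=s_2-1/2$ and for $s=s_2$. As $\mathcal U$ is positive and decreasing, we get $\mathcal U(s)\ge\mathcal U(s-1/2)/12$ in both cases. Hence $e^5=e^{Q(s_2)/3}\le144$, which is false.

Therefore $Q(t_3)=9\log J$, and \eqref{eq:formula} gives $r(t_3)\le\rho_JJ^{-3}$, since $9/e>3$. The bound on $\E p$ follows from \eqref{eq:apriori} and \eqref{eq:EW}. For \eqref{eq:plow}, apply lemma~\ref{lem:conc} (i) at time $t_2$, then lemma~\ref{lem:flow} (iv) and $p\ge\tilde p$.
\end{proof}

\section{Silent phase and periodic solutions}\label{sec:silent}

\begin{lemma}\label{lem:silent}
Fix $\epsilon\in(0,1/2)$. Then
\[
r(t_3+t)\le1/J\quad\text{for }t\in[\epsilon,\Toff-\epsilon],\qquad R(t_3+\Toff-\epsilon)-R(t_3)=o(1).
\]
For $t\in[\Toff-2,\Toff-\epsilon]$, the datum at time $t_3+t$ belongs to $\CK$, and
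\begin{equation}\label{eq:Wend}
\E W_{t_3+t}\le(1+o(1))\,e^{\alpha(\Toff-t)}k_+\log J .
\end{equation}
\end{lemma}

\begin{proof}
We move the origin of time to $t_3$. By the definition of $\Toff$,
\begin{equation}\label{eq:Toff}
\frac{\rho_J}{e}\,e^{-\alpha t}=\gamma\,e^{\alpha(\Toff-t)}\log J .
\end{equation}

\textbf{Step 1: the rate.} Let $\chi:=\log m_1$. We use \eqref{eq:gen} with $\theta=1$, the expression of $g$ in \eqref{eq:pq}, the bound \eqref{eq:plow}, and Jensen's inequality $\E(Ve^V)\ge m_1\log m_1$. They give the closed inequality
\[
\dot\chi\le\kappa+C-(\alpha+\gamma)\chi-(1-o(1))\frac{\rho_J}e\,e^{-\alpha t}.
\]
As long as $K(t)-K(0)\le1$, it follows that
\[
\chi(t)\le e^{-(\alpha+\gamma)t}\log(\rho_JJ^{-3})+C-(1-o(1))(1-e^{-\gamma t})\,e^{\alpha(\Toff-t)}\log J .
\]
For $t\le1$, this gives $r(t)\le C\rho_JJ^{-3}e^{-\rho_Jt/C}$. For $1\le t\le\Toff-\epsilon$, the first term is negligible compared with the last one, and we obtain
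\[
\chi(t)\le-\big(1+\tfrac12(\Toff-t)\big)\log J .
\]
Indeed, if $t\le\Toff/2$, then $e^{\alpha(\Toff-t)}\gg\Toff$. If $t\ge\Toff/2$, then $e^{-\gamma t}=o(1)$ and $e^{\alpha(\Toff-t)}\ge1+\Toff-t$.

These bounds show that $J\int r=o(1)$. By \eqref{eq:apriori}, $K(t)-K(0)$ cannot reach $1$ before $\Toff-\epsilon$. So the bounds hold on the whole interval, which proves the first two claims.

\textbf{Step 2: the state.} Applying \eqref{eq:mom} on $[t-1,t]$ gives $\fm(t)\le C$ for $1\le t\le\Toff-\epsilon$. Next,
\[
\frac{\rmd}{\rmd t}\E p=-\alpha\,\E p+k_-(m_1+I+\kappa)+\wb r+k_-\E\big[\lambda(V)(\vr-V)\big].
\]
The last expectation is bounded above, and the integrals of $m_1$, $r$ and $\kappa$ are at most $1$. So $\E p(X_t)\le e^{-\alpha t}\E p(X_0)+C$. Now \eqref{eq:Wend} follows from lemma~\ref{lem:collapse}, \eqref{eq:Toff} and the last inequality of \eqref{eq:wedge}. For $t\in[\Toff-2,\Toff-\epsilon]$, we thus have $\fm\le C$, $\E W\le C\log J$ and a history bounded by $1/J$. This datum belongs to $\CK$.
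\end{proof}

\begin{proof}[Proof of theorem~\ref{th:burst}]
For a datum in $\CK$, put $\Theta:=\tau+\Ton+\Toff-1$, and let $\mathcal S(\mu_0,\eta)$ be the datum at time $\Theta$. By lemma~\ref{lem:collapse}, $\Theta=t_3+\Toff-1+o(1)$. By lemma~\ref{lem:silent}, $\mathcal S$ maps $\CK$ into itself.

\textbf{Point (i).} Let $\tau_1:=\tau$, so that $\tau_1\le\log J$, and define $\tau_2$ by $R(\tau_2)=R(\Theta)+1$. Thus $\tau_2$ is the time $\tau$ of the solution restarted at $\Theta$.

Fix a small $\epsilon'>0$, and put $t':=t_3+\Toff-\epsilon'$. By lemma~\ref{lem:silent}, $0\le R(t')-R(\Theta)=o(1)$, so $\tau_2\ge t'$. The datum at time $t'$ is in $\CK$ and satisfies \eqref{eq:Wend}. Applying lemma~\ref{lem:ignition} to it gives
\[
\tau_2\le t'+\log\frac{e^{\alpha\epsilon'}}{1-\epsilon'}+o(1).
\]
Hence $|\tau_2-\tau_1-\Ton-\Toff|\le C\epsilon'$. We choose $\epsilon'$ small compared with $\epsilon$. The shape of the burst is given by proposition~\ref{prop:slow}, and the bound $r\le1/J$ by lemma~\ref{lem:silent}. This proves the three estimates for $k=1$.

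All errors are uniform over $\CK$. Applying the same argument to the iterates $\mathcal S^{k-1}(\mu_0,\eta)$ gives the estimates for every $k$.

\textbf{Point (ii).} By lemma~\ref{lem:cont}, and because $R$ is strictly increasing, $\tau$ and $\Theta$ are continuous functions of the datum. So is $\mathcal L(X_\Theta)$. The history $r(\Theta+\cdot)$ is continuous for the weak-$*$ topology, since it is bounded and its primitive is continuous for uniform convergence.

Thus $\mathcal S$ is a continuous map of a non-empty compact convex subset of a locally convex space into itself. By the Schauder-Tychonoff theorem, it has a fixed point. By uniqueness, the law of the corresponding solution is $\Theta$-periodic, and $\Theta=\tau_2-\tau_1$.

By point (i), each period contains a burst, and an interval longer than $\Theta/2$ on which $r\le1/J$. So $\Theta$ is the minimal period, and it is within $\epsilon$ of $\Ton+\Toff$.
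\end{proof}

\section{Applications}\label{sec:app}

The numerical example of \cite[section 9]{V} has $a=5$, $b=1$, $c=e^2$ and $\wb=2.5$. By theorem~\ref{th:stat}, it has stationary solutions for every $J$. By theorem~\ref{th:burst}, for large $J$ and negligible delay, the solutions from $\CK$ do not approach them and burst instead. The bursts last about $\Ton\approx0.23$, and their period is
\[
\frac{J-\log J-\log\log J}{3-\sqrt3}+O(1).
\]

In physical units, the AdEx neuron reads
\[
C_m\dot V=-g_L(V-E_L)+g_L\Delta_T\,e^{(V-V_T)/\Delta_T}-W+I,\qquad \tau_w\dot W=g_w(V-E_L)-W,
\]
and each spike adds $\delta_w$ to $W$. Measure time in units of $\tau_w$, the potential in units of $\Delta_T$, and $W$ in units of $C_m\Delta_T/\tau_w$. After shifting the origins, we obtain our model with
\[
a=\frac{g_L\tau_w}{C_m},\qquad b=\frac{g_w\tau_w}{C_m},\qquad \wb=\frac{\delta_w\tau_w}{C_m\Delta_T}.
\]
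The condition $\wb>1$ becomes
\[
\delta_w\tau_w>C_m\Delta_T .
\]
In words, the total charge carried by the adaptation current of one spike must exceed the charge that moves the membrane by one slope factor. The threshold does not involve the leak, the external current, the reset value or the noise parameter $c$. The parameters fitted in \cite{BG} give $a\approx15$, $b\approx2$ and $\wb\approx21$. They satisfy $a>1+2\sqrt b$ and lie well on the bursting side. Since the model has no refractory period, the height $\rho_J$ is a property of the idealized equation, and it exceeds physiological rates when $J$ is large.

\end{document}
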